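\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Inversion of the spherical means transform from bounded open surfaces
by iterated backprojection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In thermo- and photoacoustic tomography the detectors usually cover a bounded
surface with an opening, and the classical inversion formulas are then
inexact. We prove that the universal backprojection formula remains coercive
in this situation. If the opening is round, the backprojected image $Af$
satisfies $\langle Af,f\rangle\geq\frac{1}{20}\|f\|^{2}$ for every smooth $f$
supported in the enclosed region. This holds in every dimension and for
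Lipschitz surfaces of any shape; for convex surfaces the region cannot be
enlarged. For an arbitrary flat opening we obtain an explicit constant
provided that $f$ vanishes in the lowest $3\%$ of the height of the surface.
As a consequence, $f$ is recovered exactly from the backprojected data. For
piecewise smooth convex surfaces it is given by a geometrically convergent
series of backprojections. The results cover bowls, finite cones, finite
planar corners of any angle, and finite trihedral corners.
\end{abstract}

\section{Introduction}

In thermoacoustic and photoacoustic tomography (TAT/PAT) a short pulse of
radiation launches a sound wave in tissue, and one seeks the initial pressure
$f$ from the signals recorded on a surface $\Gamma$. When the speed of sound
is constant, the signals are equivalent to the means of $f$ over spheres
centered on $\Gamma$.

Exact inversion formulas are known for planes, cylinders and spheres
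\cite{XW,FPR,FHR,Kun07}, for ellipsoids \cite{Nat,Halt}, and for some
polyhedra \cite{Kun11}. Kunyansky \cite{Kun15} found them for the boundary of
an infinite octant and of an infinite sector with angle $\pi/N$. Each of these
surfaces is either closed or unbounded. A real scanner is neither, since it is
finite and has an opening through which the object enters. Moreover, the
widely used ``universal'' backprojection (UBP) formula of \cite{XW} is exact
on a closed smooth strictly convex surface only if that surface is an
ellipsoid \cite{AK}.

For an open surface, stable reconstruction requires the visibility condition:
each line that meets the support of $f$ should meet $\Gamma$ \cite{XWAK}.
Under this condition Stefanov and Uhlmann \cite{SU} proved Lipschitz
stability, and Haltmeier and Nguyen \cite{HN} proved linear convergence of
least squares iterations. These results rest on microlocal analysis and a
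compactness argument. They need a smooth surface and give no value for the
constants. Non-iterative methods are either approximate \cite{Kun08}, or exact
up to a smooth error of unknown size \cite{EHK}, or exact for sources
sufficiently far from the opening \cite{DK}. In practice one often applies
backprojection to the available data and then backprojects the residual
repeatedly; see \cite{PVPJ,PNHB}, and \cite{QSUZ} for a version based on time
reversal. For smoothly truncated data on a smooth convex surface, Nguyen
\cite{Ng} computed the principal symbol of the UBP operator. The symbol,
however, says nothing about low frequencies and does not decide whether such
an iteration converges.

In this paper we show that UBP on an open surface has a positivity property
that is exact, quantitative, and independent of the shape of the surface.
Let $Af$ be the image produced by UBP from the data of $f$. If the opening is
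a disc (a segment in 2D, a ball in higher dimensions), then
\begin{equation}
\langle Af,f\rangle\geq\tfrac{1}{20}\|f\|^{2} \label{E:intro}
\end{equation}
for all smooth $f$ supported between $\Gamma$ and the opening. The surface
need not be smooth or convex, and the constant does not degenerate as the
support approaches the opening or the detectors. For openings of arbitrary
shape we prove a similar inequality under a restriction on the height of the
support. Both statements are contained in Theorem~\ref{T:main}. They yield an
exact inversion formula in the form of a series of backprojections
(Theorem~\ref{T:series}). To our knowledge, these are the first stability
estimates for bounded open surfaces with explicit, shape-independent
constants.

\section{Preliminaries}

\subsection{Formulation of the problem}

Let $d\geq2$ and write $x=(x',x_{d})\in\R^{d}$. Let $\Omega$ be a bounded
Lipschitz domain in the half-space $\{x_{d}>0\}$, with exterior normal $n$.
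The \emph{opening} is a measurable set $D\subset\partial\Omega\cap\{x_{d}=0\}$,
and the detectors cover $\Gamma=\partial\Omega\setminus D$. We call the opening
\emph{round} if $D$ is a ball in $\R^{d-1}$. The source $f$ is real-valued and
is supported in $\Omega$. Norms and inner products without a subscript are
those of $L^{2}$.

The data are the spherical integrals
\[
Mf(y,r)=\int_{\mathbb{S}^{d-1}}f(y+r\alpha)\,d\alpha,\qquad y\in\Gamma,\quad
0<r<\operatorname{diam}\Omega .
\]
In 3D the pressure is $p(t,y)=\frac{1}{4\pi}\partial_{t}\big(tMf(y,t)\big)$; in
2D the two are related by the Abel transform. It is convenient to take the
Fourier transform in $r^{2}$:
\[
F[f](y,\tau)=\int_{0}^{\infty}Mf(y,r)e^{i\tau r^{2}}r^{d-1}dr
=\int_{\R^{d}}f(x)e^{i\tau|y-x|^{2}}dx .
\]
If $f\in C_{0}^{\infty}$ and $y$ stays in a compact set disjoint from its
support, then $F[f]$ decays rapidly in $\tau$, by integration by parts.

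The UBP image of $f$ is
\begin{equation}
Af(x)=\frac{1}{2\pi^{d}}\int_{\Gamma}n(y)\cdot(y-x)\int_{\R}|\tau|^{d-1}
e^{-i\tau|y-x|^{2}}F[f](y,\tau)\,d\tau\,dy . \label{E:A}
\end{equation}
It is computed from the data alone. In 3D the inner integral is a second
derivative in $r^{2}$, and (\ref{E:A}) becomes the formula of \cite{XW},
\[
Af(x)=\frac{1}{2\pi}\int_{\Gamma}\big(p-t\,\partial_{t}p\big)(|y-x|,y)\,
\frac{n(y)\cdot(y-x)}{|y-x|^{3}}\,dy .
\]
Our task is to recover $f$ from the restriction of $Af$ to $\Omega$.

\subsection{Outline of the approach}

For a measurable set $\Sigma\subset\partial\Omega$ and real functions
$f,\varphi\in C_{0}^{\infty}(\R^{d}\setminus\partial\Omega)$ put
\begin{align*}
A_{\Sigma}(f,\varphi)&=\frac{1}{2\pi^{d}}\int_{\Sigma}\int_{\R}|\tau|^{d-1}
F[f]\;\overline{F\big[n(y)\cdot(y-\cdot)\,\varphi\big]}\,d\tau\,dy,\\
S_{\Sigma}(f,\varphi)&=\tfrac12\big(A_{\Sigma}(f,\varphi)+A_{\Sigma}(\varphi,f)\big).
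\end{align*}
These numbers are real, since the substitution $\tau\to-\tau$ conjugates the
integrand. Clearly $A_{\Gamma}(f,\varphi)=\langle Af,\varphi\rangle$. With
$\ell=|y-z|^{2}-|y-x|^{2}=(x-z)\cdot(2y-x-z)$ we have
\begin{equation}
S_{\Sigma}(f,\varphi)=\frac{1}{4\pi^{d}}\int_{\R}\int_{\Sigma}\iint
|\tau|^{d-1}\,n\cdot(2y-x-z)\,e^{i\tau\ell}f(z)\varphi(x)\,dz\,dx\,dy\,d\tau .
\label{E:S}
\end{equation}
Direct differentiation gives
\[
\operatorname{div}_{y}\big[(2y-x-z)\,\tau^{d-1}e^{i\tau\ell}\big]
=2\,\partial_{\tau}\big[\tau^{d}e^{i\tau\ell}\big].
\]
Take $\Sigma=\partial\Omega$, apply the divergence theorem, and integrate over
$\tau>0$ and over $\tau<0$. The result is
\[
S_{\partial\Omega}(f,\varphi)=\frac12\sum_{\pm}\ \lim_{\tau\to\pm\infty}
\frac{|\tau|^{d}}{\pi^{d}}\int_{\Omega}F[f]\,\overline{F[\varphi]}\,dy .
\]
Now $(\tau/i\pi)^{d/2}F[f](\cdot,\tau)=e^{i\Delta/4\tau}f$ is the solution of
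the free Schr\"{o}dinger equation at time $1/4\tau$, and it tends to $f$ in
$L^{2}$. This proves

\begin{proposition}
\label{T:flux} For real $f,\varphi\in C_{0}^{\infty}(\R^{d}\setminus
\partial\Omega)$ one has $S_{\partial\Omega}(f,\varphi)=\int_{\Omega}f\varphi\,dx$.
In particular, for $f\in C_{0}^{\infty}(\Omega)$,
\begin{equation}
\langle Af,f\rangle=\|f\|^{2}-\Phi(f),\qquad\text{where }\Phi(f)=A_{D}(f,f).
\label{E:flux}
\end{equation}
\end{proposition}

The surface $\Gamma$ has disappeared from the right-hand side of
(\ref{E:flux}); only the opening is left. The identity expresses conservation
of probability: $\Phi(f)$ is the total flux through $D$, over positive times,
of a free quantum particle with initial wave function $f$. We need to show that
this flux is at most a fixed fraction of $\|f\|^{2}$.

Since $f$ is real, exactly half of its momenta point downward, and a classical
ensemble would give the fraction $1/2$. A quantum current, however, can run
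against the momentum. This is the backflow effect \cite{BM}. For a suitable
opening the flux even exceeds $\|f\|^{2}$ (Section~\ref{S:limits}). The next
section bounds the effect, first in terms of the height of the support of $f$,
and then absolutely for round openings.

\section{The flux through the opening}

Throughout this section $f,\varphi\in C_{0}^{\infty}(\Omega)$ are real. On $D$
we have $n(y)\cdot(y-x)=x_{d}$.

\subsection{Arbitrary openings}

For $y=(y',0)$, pass to the variables $x'$ and $\sigma=|x|^{2}$, and put
$G(x',\sigma)=f(x)/(2x_{d})$. Then
\begin{equation}
F[f](y,\tau)=e^{i\tau|y'|^{2}}\iint G(x',\sigma)\,
e^{i\tau\sigma-2i\tau y'\cdot x'}dx'd\sigma . \label{E:G}
\end{equation}
Thus the data on the plane are the classical Radon projections of $G$.
Plancherel's theorem, with the substitution $\xi=2\tau y'$, shows that
\[
Uf=\pi^{-d/2}|\tau|^{(d-1)/2}F[f]\big|_{y_{d}=0}
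\]
defines an isometry of $H=L^{2}(\Omega,dx/x_{d})$ into
$L^{2}(\R^{d-1}\times\R)$. This is a form of the known trace identity for a
hyperplane \cite{BK,NR}. By definition,
\begin{equation}
A_{D}(f,\varphi)=\tfrac12\big\langle 1_{D}\,Uf,\ U(x_{d}\varphi)\big\rangle .
\label{E:AD}
\end{equation}
Write $1_{D}=\frac12+\frac12(2\cdot1_{D}-1)$ and apply the Cauchy--Schwarz
inequality to the second term. This gives
\[
\big|\Phi(f)-\tfrac14\|f\|^{2}\big|\leq\tfrac14\,\|x_{d}^{-1/2}f\|\,\|x_{d}^{1/2}f\| .
\]
If $h_{0}\leq x_{d}\leq h_{1}$ on the support of $f$, then
$x_{d}+h_{0}h_{1}/x_{d}\leq h_{0}+h_{1}$ there. Consequently
$2\sqrt{h_{0}h_{1}}\,\|x_{d}^{-1/2}f\|\,\|x_{d}^{1/2}f\|\leq(h_{0}+h_{1})\|f\|^{2}$,
which is Kantorovich's inequality. We arrive at

\begin{proposition}
\label{T:height} Let $D$ be arbitrary and let $f$ be supported in
$\{h_{0}\leq x_{d}\leq h_{1}\}$, $h_{0}>0$. Then
\[
\Phi(f)\leq\Big(\frac14+\frac{h_{0}+h_{1}}{8\sqrt{h_{0}h_{1}}}\Big)\|f\|^{2}.
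\]
\end{proposition}

\subsection{Round openings}

\subsubsection{Decomposition of the flux over energies}

Let $\tilde f(\xi,t)$ be the unitary Fourier transform of $f(x',t)$ in $x'$,
and let
\[
f_{\mathrm c}(\xi,c)=\sqrt{\tfrac{2}{\pi}}\int_{0}^{\infty}\tilde f(\xi,t)\cos ct\,dt,
\qquad
f_{\mathrm s}(\xi,c)=\sqrt{\tfrac{2}{\pi}}\int_{0}^{\infty}\tilde f(\xi,t)\sin ct\,dt .
\]
Both are Schwartz functions. For $\lambda>0$ and $|\xi|,|\eta|<\lambda$ put
\begin{gather*}
c_{\xi}=\sqrt{\lambda^{2}-|\xi|^{2}},\qquad
w=\sqrt{\frac{\min(c_{\xi},c_{\eta})}{\max(c_{\xi},c_{\eta})}},\\
u_{\lambda}(\xi)=\sqrt{\lambda/c_{\xi}}\;f_{\mathrm c}(\xi,c_{\xi}),\qquad
v_{\lambda}(\xi)=\sqrt{\lambda/c_{\xi}}\;f_{\mathrm s}(\xi,c_{\xi}).
\end{gather*}
Since $c\,dc=\lambda\,d\lambda$ at fixed $\xi$,
\begin{equation}
\int_{0}^{\infty}\|u_{\lambda}\|^{2}d\lambda
=\int_{0}^{\infty}\|v_{\lambda}\|^{2}d\lambda=\|f\|^{2}. \label{E:norms}
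\end{equation}
The function $\chi(\xi,\eta)=(2\pi)^{1-d}\int_{D}e^{iy'\cdot(\xi-\eta)}dy'$ is
the kernel of an orthogonal projection in $L^{2}(\R^{d-1})$. For a function
$m(w)$ define the quadratic form
\[
\mathcal{K}_{m}[u]=\iint_{|\xi|,|\eta|<\lambda}m(w)\,\chi(\xi,\eta)\,
u(\xi)\overline{u(\eta)}\,d\xi\,d\eta .
\]

\begin{proposition}
\label{T:energy} For any opening $D$,
\begin{equation}
\Phi(f)=\frac14\int_{0}^{\infty}\big(\mathcal{K}_{1/w}[u_{\lambda}]
+\mathcal{K}_{w}[v_{\lambda}]\big)\,d\lambda . \label{E:energy}
\end{equation}
\end{proposition}

\begin{proof}
In (\ref{E:S}) take $\Sigma=D$ and $\varphi=f$, and use the Fresnel formula
\[
\int f(x',t)e^{i\tau|y'-x'|^{2}}dx'=\Big(\frac{i}{2\tau}\Big)^{(d-1)/2}
\int\tilde f(\xi,t)\,e^{iy'\cdot\xi-i|\xi|^{2}/4\tau}d\xi .
\]
This gives $\Phi(f)=\iint\chi(\xi,\eta)L(\xi,\eta)\,d\xi\,d\eta$, where, with
$\mu=|\xi|^{2}-|\eta|^{2}$,
\[
L=\frac{1}{4\pi}\int_{\R}\Big[\iint(t+s)\,\tilde f(\xi,t)\overline{\tilde f(\eta,s)}\,
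e^{i\tau(t^{2}-s^{2})-i\mu/4\tau}dt\,ds\Big]d\tau .
\]
The variables $t,s$ range over a compact subset of $(0,\infty)$. Hence the
bracket decays rapidly in $(\tau,\xi,\eta)$, which justifies the change in the
order of integration.

Substitute $\zeta=\tau(t+s)$. The phase becomes
$t(\zeta-\mu/4\zeta)-s(\zeta+\mu/4\zeta)$, and the variables $t$ and $s$
separate:
\begin{equation}
L=\frac12\int_{\R}g\Big(\xi,\zeta-\frac{\mu}{4\zeta}\Big)\,
\overline{g\Big(\eta,\zeta+\frac{\mu}{4\zeta}\Big)}\,d\zeta,
\qquad g=\tfrac12(f_{\mathrm c}+if_{\mathrm s}). \label{E:L}
\end{equation}
To justify this step, first insert a smooth compactly supported factor
$\beta(\varepsilon\tau)$ with $\beta(0)=1$. After the substitution the
integral in $(t,s)$ decays rapidly in $\zeta$, uniformly in $\varepsilon$, so
we may let $\varepsilon\to0$.

Suppose $\mu>0$. On each half-line $\pm\zeta>0$ the variable
$p=\zeta-\mu/4\zeta$ runs through $\R$, while
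$\tilde p=\zeta+\mu/4\zeta=\pm\sqrt{p^{2}+\mu}$ and
$d\zeta=(p+\tilde p)\,dp/(2\tilde p)$. Put $c=|p|$ and $\tilde c=|\tilde p|$,
and abbreviate
$X=f_{\mathrm c}(\xi,c)\overline{f_{\mathrm c}(\eta,\tilde c)}$,
$Y=f_{\mathrm s}(\xi,c)\overline{f_{\mathrm s}(\eta,\tilde c)}$.
The function $f_{\mathrm c}$ is even in its second argument and
$f_{\mathrm s}$ is odd. Collecting the terms with equal and with opposite signs
of $p$ and $\tilde p$, we get
\[
L=\frac12\int_{0}^{\infty}\Big[\frac{\tilde c+c}{2\tilde c}\,\frac{X+Y}{2}
+\frac{\tilde c-c}{2\tilde c}\,\frac{X-Y}{2}\Big]dc
=\frac14\int_{0}^{\infty}\Big[X+\frac{c}{\tilde c}\,Y\Big]dc .
\]
Let $\lambda^{2}=|\xi|^{2}+c^{2}=|\eta|^{2}+\tilde c^{2}$. Then $c=c_{\xi}$,
$\tilde c=c_{\eta}$, $w^{2}=c/\tilde c$, and
\[
L=\frac14\int_{\max(|\xi|,|\eta|)}^{\infty}\Big[w^{-1}u_{\lambda}(\xi)
\overline{u_{\lambda}(\eta)}+w\,v_{\lambda}(\xi)\overline{v_{\lambda}(\eta)}\Big]d\lambda .
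\]
The same formula holds for $\mu<0$, since $L(\eta,\xi)=\overline{L(\xi,\eta)}$.
Integration against $\chi$ gives (\ref{E:energy}). All integrals converge
absolutely, because $1/c_{\xi}$ is integrable over the ball $|\xi|<\lambda$.
\end{proof}

Positive powers of $w$ are harmless. For $j>0$,
\[
w^{j}=e^{-\frac j2|\log c_{\xi}-\log c_{\eta}|}
=\int_{\R}c_{\xi}^{it}c_{\eta}^{-it}\,dm_{j}(t),
\]
where $m_{j}$ is a Cauchy probability measure. Hence
$\mathcal{K}_{w^{j}}[u]$ is an average of the numbers
$\mathcal{K}_{1}[c_{\xi}^{it}u]$. Since $\chi$ is the kernel of a projection,
\begin{equation}
0\leq\mathcal{K}_{w^{j}}[u]\leq\|u\|^{2},\qquad j\geq0. \label{E:pos}
\end{equation}
The difficulty lies in the unbounded factor $1/w$. We split it as
\begin{equation}
\frac1w=\frac54-\frac{w^{4}}{4}+R(w),\qquad R(w)=\frac{1-w^{4}}{w}\,\kappa(w),
\label{E:split}
\end{equation}
where
\[
\kappa(w)=\frac{1}{(1+w)(1+w^{2})}-\frac w4 .
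\]
The function $\kappa$ decreases on $[0,1]$ to $\kappa(1)=0$, and
\begin{equation}
\frac8\pi\int_{0}^{1}\kappa(w)\,dw=1+\frac{2\ln2-1}{\pi}<1.123 . \label{E:kappa}
\end{equation}
When $D$ is a ball, $\mathcal{K}_{R}$ can be estimated by separation of
variables.

\subsubsection{An estimate for Bessel functions}

Fix $\lambda>0$, write $c_{k}=\sqrt{\lambda^{2}-k^{2}}$, and let
\[
W(k,l)=\frac{\pi}{2}\big[kJ_{\nu}'(k)J_{\nu}(l)-lJ_{\nu}'(l)J_{\nu}(k)\big].
\]
This function is not bounded uniformly in its arguments and in $\nu$. It is,
however, bounded on average in the following sense.

\begin{proposition}
\label{T:bessel} Let $\nu\in\{-\frac12,0\}$ or $\nu\geq\frac12$. There is a
function $\rho$ on $(0,\lambda)$ such that $|W(k,l)|\leq\rho(c_{k})$ for
$0<k\leq l<\lambda$, and
\begin{equation}
r\int_{r}^{\lambda}\rho(c)^{2}\,\frac{dc}{c^{2}}\leq1.38^{2},\qquad0<r<\lambda .
\label{E:tail}
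\end{equation}
\end{proposition}

\begin{proof}
Let $\psi(k)=\sqrt{\pi k/2}\,J_{\nu}(k)$ and $\beta=\nu^{2}-\frac14$. Then
\[
\psi''+(1-\beta/k^{2})\psi=0,\qquad\psi^{2}+\psi'^{2}\to1\ \text{ as }k\to\infty .
\]
Put $b=k^{-1/2}\psi$. Put $a=k^{1/2}\psi'=kb'+b/2$ if $\nu\neq0$, and $a=kb'$ if
$\nu=0$. In either case $W(k,l)=a(k)b(l)-a(l)b(k)$.

Given a positive nondecreasing function $Q(k)$, let $I=a^{2}/Q+Qb^{2}$. For
$k\leq l<\lambda$ the Cauchy--Schwarz inequality gives
\[
W(k,l)^{2}\leq I(l)\Big(\frac{a(k)^{2}}{Q(l)}+Q(l)b(k)^{2}\Big)
\leq(\sup I)\,\frac{Q(\lambda)I(k)}{Q(k)} .
\]
We take the last expression as $\rho(c_{k})^{2}$. It remains to choose $Q$ so
that $\sup I\cdot\sup T\leq1.38^{2}$, where
\[
T(r)=rQ(\lambda)\int_{r}^{\lambda}\frac{I(k)}{Q(k)}\,\frac{dc}{c^{2}},
\qquad k=\sqrt{\lambda^{2}-c^{2}} .
\]
We will use the elementary formula
\begin{equation}
r\Lambda\int_{r}^{\Lambda}\frac{dc}{c^{2}\sqrt{\Lambda^{2}-c^{2}}}
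=\sqrt{1-r^{2}/\Lambda^{2}}\leq1,\qquad 0<r<\Lambda . \label{E:elem}
\end{equation}
It shows in particular that $T\leq\sup I$ whenever $Q$ is proportional to $k$
on $(0,\lambda]$.

\smallskip\emph{The case $\nu=\pm\frac12$.} Here $\psi$ is $\sin k$ or $\cos k$.
With $Q=k$ we have $I=1$.

\smallskip\emph{The case $\nu=0$.} Take $Q=k$. Then
$I=\frac{\pi k}{2}(J_{0}^{2}+J_{1}^{2})$ and
$I'=\frac\pi2(J_{0}^{2}-J_{1}^{2})$. Since $I(0)=0$ and $I(\infty)=1$, it
suffices to bound $I$ at its critical points, where $I=2\psi^{2}$. On $(0,2)$
the ratio $J_{1}/J_{0}$ increases, so there is one critical point. It lies in
$(1.43,1.44)$, because to three decimals $(J_{0},J_{1})$ equals
$(0.551,0.547)$ at $1.43$ and $(0.545,0.549)$ at $1.44$. At that point
$I<\pi\cdot1.44\cdot0.552^{2}<1.38$. At a critical point $k\geq2$ we have
$|\psi'|\geq\frac34|\psi|$. The function
$\psi^{2}+\psi'^{2}/(1+\frac{1}{4k^{2}})$ increases to $1$, so there
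$I\leq2/(1+\frac{9}{17})<1.38$.

\smallskip\emph{The case $\nu>\frac12$.} Now $\beta>0$ and there is a turning
point. For $k>\sqrt\beta$ put
\[
q=\sqrt{k^{2}-\beta},\qquad P=q/k,\qquad
\epsilon=\frac{P'}{2P^{2}}=\frac{\beta}{2q^{3}} .
\]
Let $k_{1}$ be the first positive zero of $\psi'$. Then $k_{1}>\sqrt\beta$,
since $\psi$ is increasing and convex on $(0,\sqrt\beta]$. Denote by
$q_{1},P_{1}$ the values at $k_{1}$, and choose
\[
Q=P_{1}k\ \text{ for }k\leq k_{1},\qquad Q=q\ \text{ for }k\geq k_{1}.
\]
We show in three steps that $I\leq\frac43$ and $T\leq\sqrt2$. This suffices,
since $\frac43\sqrt2<1.38^{2}$.

\emph{Step 1: $I\leq1$ on $(0,k_{1}]$.} Make the Liouville transformation
$z=P^{1/2}\psi$,
\begin{equation}
s=\int_{\sqrt\beta}^{k}P\,dk=q-\sqrt\beta\arctan\frac{q}{\sqrt\beta}
\leq\min\Big(q,\frac{1}{6\epsilon}\Big). \label{E:s}
\end{equation}
Then $z_{ss}+(1+V)z=0$, where
\[
V=P^{-3/2}(P^{-1/2})''=5\epsilon^{2}+3\epsilon/q .
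\]
Since $V$ decreases to $0$, Sonine's function $z^{2}+z_{s}^{2}/(1+V)$ increases
to $1$. Thus
\begin{equation}
z^{2}+\frac{z_{s}^{2}}{1+V}\leq1. \label{E:sonine}
\end{equation}
In particular $P\psi^{2}\leq1$, an inequality found in \cite{Kra}. On
$(0,k_{1})$ we have $I=\psi'^{2}/P_{1}+P_{1}\psi^{2}$ and
$I'=2\psi\psi'\beta(k^{-2}-k_{1}^{-2})/P_{1}\geq0$. Hence
$I\leq P_{1}\psi(k_{1})^{2}\leq1$ there.

\emph{Step 2: $I\leq\frac43$ on $(k_{1},\infty)$.} Here
$I=\psi'^{2}/P+P\psi^{2}\to1$ and $I'=P'(\psi^{2}-\psi'^{2}/P^{2})$. At a
critical point $\psi'=\pm P\psi$, so $I=2z^{2}$ and $z_{s}=(\epsilon\pm1)z$.
The first critical point $k_{2}$ precedes the first zero of $\psi$; it is the
first zero of $\psi'/\psi+P$. The derivative of this function at $k_{2}$ is
$P'-2P^{2}$ and is not positive. Therefore $\epsilon(k_{2})\leq1$.

Define the continuous angle $\vartheta$ by $\cot\vartheta=z_{s}/z$, with
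$0<\vartheta<\pi$ before the first zero of $\psi$. Then
$\vartheta_{s}=1+V\sin^{2}\vartheta$, so $\vartheta-s$ increases. At the
$m$-th positive zero $j_{m}$ of $J_{\nu}$ we have $\vartheta=m\pi$. Also
$j_{m}=(m+\frac\nu2-\frac14)\pi+o(1)$ by McMahon's expansion \cite{Wat}, and
$s=k-\frac\pi2\sqrt\beta+o(1)$. It follows that
\[
\vartheta-s\leq\frac\pi4-\frac\pi2(\nu-\sqrt\beta)<\frac\pi4 .
\]
At $k_{2}$ we have $\vartheta=\frac\pi2+\arctan(1-\epsilon)$, and so
\[
s>\frac\pi4+\arctan(1-\epsilon).
\]
First, this gives $s>\pi/4$, and then $\epsilon<\frac14$ by (\ref{E:s}). Using it
again we find $s>\frac\pi4+\arctan\frac34>1.4$. By (\ref{E:s}),
$\epsilon<\frac18$ and $q>1.4$, whence $V<0.35$. These three bounds persist for
$k\geq k_{2}$. By (\ref{E:sonine}), at every critical point
\[
I\leq\frac{2}{1+(7/8)^{2}/1.35}<\frac43 .
\]

\emph{Step 3: $T\leq\sqrt2$.} If $\lambda\leq k_{1}$, then $T\leq1$ by Step 1
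and (\ref{E:elem}). Let $\lambda>k_{1}$. Integration by parts gives
$\int_{0}^{k_{1}}\psi'^{2}\leq P_{1}^{2}\int_{0}^{k_{1}}\psi^{2}$. The
differential equation gives
$2\psi^{2}=\big(k\psi'^{2}-\psi\psi'+(k-\beta/k)\psi^{2}\big)'$. Therefore
\begin{equation}
\int_{0}^{k_{1}}\frac IQ\,k\,dk\leq2\int_{0}^{k_{1}}\psi^{2}dk
=k_{1}P_{1}^{2}\psi(k_{1})^{2}\leq q_{1}=\int_{\sqrt\beta}^{k_{1}}\frac{k\,dk}{q}.
\label{E:mass}
\end{equation}
Put $\Lambda=Q(\lambda)$ and $c_{*}=\sqrt{\Lambda^{2}-q_{1}^{2}}$; this is the
value of $c$ at $k=k_{1}$. Note that $q^{2}=\Lambda^{2}-c^{2}$ and
$|dc|/c^{2}=k\,dk/c^{3}$.

Suppose $r\leq c_{*}$. Compare the measure $(I/Q)\,k\,dk$ on $(0,k_{1})$ with
the measure $k\,dk/q$ on $(\sqrt\beta,k_{1})$. By (\ref{E:mass}), the first has
no greater mass. By Step 1, it is also no greater on $(\sqrt\beta,k_{1})$, since
$Q\geq q$ there. The function $c^{-3}-\Lambda^{-3}$ is positive on that interval
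and negative on $(0,\sqrt\beta)$. Hence the integral of $c^{-3}$ against the
first measure does not exceed its integral against the second. Together with
Step 2 and (\ref{E:elem}) this yields
\[
T(r)\leq\frac43\,r\Lambda\int_{r}^{\Lambda}\frac{dc}{c^{2}\sqrt{\Lambda^{2}-c^{2}}}
\leq\frac43 .
\]

Suppose $r>c_{*}$, so that only $k<k_{1}$ contribute to $T(r)$. Step 1 and
(\ref{E:elem}) give $T\leq\Lambda/(P_{1}\lambda)\leq\Lambda/q_{1}$. On the other
hand, (\ref{E:mass}) gives
$T\leq\Lambda q_{1}/r^{2}\leq\Lambda q_{1}/(\Lambda^{2}-q_{1}^{2})$. The first
bound is at most $\sqrt2$ when $\Lambda\leq\sqrt2\,q_{1}$, and the second is at
most $\sqrt2$ otherwise.
\end{proof}

\subsubsection{The bound on the flux}

Let $D$ be a ball. The ratio $\Phi(f)/\|f\|^{2}$ is unchanged by horizontal
translations and by dilations, so we take $D$ to be the unit ball centered at
the origin.

The factor $R(w)$ depends only on $|\xi|$ and $|\eta|$. Therefore
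$\mathcal{K}_{R}$ splits into a direct sum over spherical harmonics in
$\R^{d-1}$. On harmonics of degree $j$, with the radial part normalized in
$L^{2}(dk)$, the kernel $\chi$ becomes
\[
\sqrt{kl}\int_{0}^{1}J_{\nu}(kt)J_{\nu}(lt)\,t\,dt
=\frac2\pi\,\sqrt{kl}\;\frac{W(k,l)}{l^{2}-k^{2}},\qquad\nu=j+\frac{d-3}{2}.
\]
Here we used Lommel's integral \cite{Wat}. For $d=2$ the decomposition is into
even and odd functions, and $\nu=\mp\frac12$. All these orders are covered by
Proposition~\ref{T:bessel}.

Pass unitarily from $L^{2}(dk)$ to $L^{2}(dc)$ by the substitution $c=c_{k}$,
$\tilde c=c_{l}$. For $\tilde c<c$ we have $k<l$, $w^{2}=\tilde c/c$ and
$l^{2}-k^{2}=c^{2}(1-w^{4})$. By (\ref{E:split}), the kernel of
$\mathcal{K}_{R}$ in these variables is
\[
\frac2\pi\,\frac{\sqrt{c\tilde c}\;R(w)\,W(k,l)}{c^{2}(1-w^{4})}
=\frac2\pi\,\frac{\kappa(w)\,W(k,l)}{c},
\]
and it is symmetric. So the form at a function $\phi\in L^{2}(0,\lambda)$,
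extended by zero, is bounded in modulus by
\[
\frac4\pi\int_{0}^{\lambda}|\phi(c)|\,\rho(c)\,\frac{E(c)}{c}\,dc,\qquad
E(c)=\int_{0}^{c}\kappa\big(\sqrt{\tilde c/c}\,\big)\,|\phi(\tilde c)|\,d\tilde c .
\]
Since $\kappa$ is nonnegative and decreasing, $E$ is nondecreasing. Thus
$E^{2}$ is a positive superposition of indicators of half-lines $(r,\infty)$.
Applying (\ref{E:tail}) to each of them, we obtain
\[
\int_{0}^{\lambda}\rho^{2}E^{2}\,\frac{dc}{c^{2}}
\leq1.38^{2}\int_{0}^{\infty}E^{2}\,\frac{dc}{c^{2}} .
\]
Finally, $E(c)/c=\int_{0}^{1}\kappa(\sqrt t)\,|\phi(ct)|\,dt$. By Minkowski's
inequality its norm is at most $2\|\phi\|\int_{0}^{1}\kappa(w)\,dw$. In view of
(\ref{E:kappa}),
\[
|\mathcal{K}_{R}[u]|\leq1.38\cdot1.123\,\|u\|^{2}\leq1.55\,\|u\|^{2}.
\]
Now (\ref{E:pos}) and (\ref{E:split}) give
$\mathcal{K}_{1/w}[u]\leq(1.25+1.55)\|u\|^{2}$ and
$\mathcal{K}_{w}[v]\leq\|v\|^{2}$. Substituting in (\ref{E:energy}) and using
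(\ref{E:norms}), we obtain

\begin{proposition}
\label{T:round} If the opening is round, then
$\Phi(f)\leq\frac{19}{20}\|f\|^{2}$ for all real $f\in C_{0}^{\infty}(\Omega)$.
\end{proposition}

For $d=2$ only $\nu=\pm\frac12$ occur. Then $1.38$ can be replaced by $1$, and
$\frac{19}{20}$ by $\frac67$.

\section{Reconstruction of the source}

\subsection{Reconstruction from the pressure}

Propositions \ref{T:flux}, \ref{T:height} and \ref{T:round} combine into our
main result.

\begin{theorem}
\label{T:main} Let $d\geq2$, let $\Omega\subset\{x_{d}>0\}$ be a bounded
Lipschitz domain, and let $A$ be the UBP operator (\ref{E:A}) for
$\Gamma=\partial\Omega\setminus D$. For real $f\in C_{0}^{\infty}(\Omega)$,
\begin{equation}
\langle Af,f\rangle\geq\gamma\|f\|^{2},\qquad\text{and hence}\qquad
\|f\|\leq\gamma^{-1}\|Af\|_{L^{2}(\Omega)}, \label{E:main}
\end{equation}
in each of the following cases.
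\begin{enumerate}
\item[(a)] The opening is round, $f$ is arbitrary, and $\gamma=\frac1{20}$.
If $d=2$, one can take $\gamma=\frac17$.
\item[(b)] The opening is any measurable set, $f$ is supported in
$\{h_{0}\leq x_{d}\leq h_{1}\}$ with $h_{1}/h_{0}<17+12\sqrt2\approx33.97$, and
\[
\gamma=\frac34-\frac{h_{0}+h_{1}}{8\sqrt{h_{0}h_{1}}}>0 .
\]
\end{enumerate}
\end{theorem}

Let $K\subset\Omega$ be compact. We say that $\Gamma$ is \emph{regular with
respect to $K$} if it is covered by finitely many compact subsets of smooth
hypersurfaces whose tangent planes, at the points of these subsets, miss $K$.
A piecewise smooth convex surface is regular with respect to every compact
$K\subset\Omega$.

Suppose this condition holds. Then $F[f](y,\cdot)$ is the Fourier transform in
$s$ of the generalized Radon transform $\int f(x)\,\delta(s-|y-x|^{2})\,dx$. On
each smooth piece the rotational curvature of this transform is a nonzero
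multiple of $n(y)\cdot(y-x)$. Transforms with nonvanishing rotational curvature
map compactly supported $L^{2}$ functions boundedly into
$H_{\mathrm{loc}}^{(d-1)/2}$ \cite[Ch.~XI, \S3]{Stein}. Thus
\[
\int_{\Gamma}\int_{\R}|\tau|^{d-1}|F[f]|^{2}\,d\tau\,dy\leq C\|f\|^{2}
\]
for $f$ supported in a small neighborhood of $K$. Apply this bound to $f$,
$\varphi$ and $x_{j}\varphi$ in the definition of $A_{\Gamma}(f,\varphi)$. We
see that $A_{K}f=(Af)|_{K}$ is a bounded operator on $L^{2}(K)$. By
mollification, (\ref{E:main}) extends to $L^{2}(K)$; in case (b) we assume that
$K$ lies in the indicated layer. If $B\geq\|A_{K}\|$ and $\theta>0$, then
\[
\|f-\theta A_{K}f\|^{2}\leq(1-2\theta\gamma+\theta^{2}B^{2})\|f\|^{2}.
\]
Summing the Neumann series for $(\theta A_{K})^{-1}$, we obtain

\begin{theorem}
\label{T:series} In either case of Theorem~\ref{T:main}, let $\Gamma$ be
regular with respect to $K$, let $B\geq\|A_{K}\|$, and let
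$0<\theta<2\gamma/B^{2}$. Then every $f\in L^{2}(K)$ is recovered from its
backprojected data $f_{0}=A_{K}f$ by the formula
\begin{equation}
f=\theta\sum_{j=0}^{\infty}(\mathrm{Id}-\theta A_{K})^{j}f_{0}. \label{E:series}
\end{equation}
The series converges geometrically, with ratio at most
$\sqrt{1-\gamma^{2}/B^{2}}$ for $\theta=\gamma/B^{2}$. An error $e\in L^{2}(K)$
in $f_{0}$ changes the sum by at most $\gamma^{-1}\|e\|$.
\end{theorem}

The partial sums of (\ref{E:series}) are produced by a familiar procedure:
compute the spherical means of the current image on $\Gamma$, backproject the
residual, and add $\theta$ times the result to the image.

For a general Lipschitz surface one can use Galerkin's method instead. Let
$\mathcal{V}$ be a finite-dimensional space of functions to which
Theorem~\ref{T:main} applies. By (\ref{E:main}) there is a unique
$f_{\mathcal{V}}\in\mathcal{V}$ with
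$\langle Af_{\mathcal{V}},\varphi\rangle=\langle Af,\varphi\rangle$ for all
$\varphi\in\mathcal{V}$, and
\[
\|f_{\mathcal{V}}-\varphi\|\leq\gamma^{-1}\|A(f-\varphi)\|_{L^{2}(\Omega)},
\qquad\varphi\in\mathcal{V}.
\]
For supports in a fixed compact subset of $\Omega$, integration by parts bounds
the last norm by $C\|f-\varphi\|_{C^{d+1}}$. This proves

\begin{corollary}
In either case of Theorem~\ref{T:main}, the Galerkin matrix of $A$ in any
orthonormal basis of $\mathcal{V}$ has an inverse of norm at most
$\gamma^{-1}$. If the spaces $\mathcal{V}_{N}$ have supports in a fixed compact
subset of $\Omega$ and approximate $f$ in $C^{d+1}$, then
$f_{\mathcal{V}_{N}}\to f$ in $L^{2}$.
\end{corollary}

\subsection{Reconstruction from the pressure and its normal derivative}

If the normal derivative of the pressure is also measured, the restrictions on
the opening and on the support disappear, and the rate of convergence becomes
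absolute. In this case one knows $\partial_{n}F[f]=2i\tau F[n\cdot(y-\cdot)f]$
on $\Gamma$ and can compute
\[
Zf(x)=\frac{1}{4\pi^{d}}\int_{\Gamma}\int_{\R}|\tau|^{d-1}e^{-i\tau|y-x|^{2}}
\Big(n\cdot(y-x)F[f]+\frac{\partial_{n}F[f]}{2i\tau}\Big)d\tau\,dy .
\]
By construction $\langle Zf,\varphi\rangle=S_{\Gamma}(f,\varphi)$.

As in \cite{Kun15}, we test against odd functions. Let $x^{*}=(x',-x_{d})$, and
for $\varphi\in C_{0}^{\infty}(\Omega)$ put
$\varphi_{O}(x)=\varphi(x)-\varphi(x^{*})$. On $D$ we have $F[\varphi_{O}]=0$
and $F[x_{d}\varphi_{O}]=2F[x_{d}\varphi]$, so that
$S_{D}(f,\varphi_{O})=A_{D}(f,\varphi)$. By (\ref{E:AD}) this equals
$\frac12\langle\Pi f,\varphi\rangle$, where $\Pi=U^{*}1_{D}U$ satisfies
$0\leq\Pi\leq\mathrm{Id}$ on $H$. Proposition~\ref{T:flux} now gives
\[
Zf(x)-Zf(x^{*})=f(x)-\tfrac12\Pi f(x),\qquad x\in\Omega .
\]
Since $\mathrm{Id}-\frac12\Pi=\frac34\big(\mathrm{Id}-\frac13(2\Pi-\mathrm{Id})\big)$
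and $\|2\Pi-\mathrm{Id}\|_{H}\leq1$, we have

\begin{theorem}
\label{T:cauchy} Let $\Omega\subset\{x_{d}>0\}$ be any bounded Lipschitz domain,
let $D$ be any opening, and let $f\in C_{0}^{\infty}(\Omega)$. Put
$f_{1}(x)=Zf(x)-Zf(x^{*})$. Then $\|f\|_{H}\leq2\|f_{1}\|_{H}$, and
\[
f=\frac43\sum_{j=0}^{\infty}3^{-j}(2\Pi-\mathrm{Id})^{j}f_{1},
\]
where the series converges in $H$ with ratio at most $1/3$.
\end{theorem}

Here the data are backprojected only once. By (\ref{E:G}), the operator $\Pi$
is the limited-angle filter of the classical Radon transform in the variables
$(x',|x|^{2})$, followed by restriction to $\Omega$.

\section{Examples}

\subsection{Bowls, cones and finite corners}

Theorems \ref{T:main}(a) and \ref{T:series} apply to a hemisphere, a
paraboloidal bowl, a cylindrical cup, a finite circular cone, and any other
piecewise smooth convex cap with a circular rim. The source may occupy any
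compact subset of the enclosed region.

In 2D a single opening is a segment, so it is always round. In particular, let
$\Gamma$ consist of two segments of arbitrary lengths meeting at any angle less
than $\pi$. Then (\ref{E:series}) recovers every $f$ compactly supported inside
the triangle that they span.

For the octant of \cite{Kun15}, place detectors only on the part of its
boundary where $x_{1}+x_{2}+x_{3}\leq1$. The opening is a triangle. Case (b)
applies to all sources in the octant with $x_{1}+x_{2}+x_{3}\leq0.97$, since then
$h_{1}/h_{0}\leq100/3$. For sources with $x_{1}+x_{2}+x_{3}\leq3/4$ it gives
$\gamma=7/16$.

\subsection{Limits of the results\label{S:limits}}

For convex $\Omega$ the region in Theorem~\ref{T:main}(a) cannot be enlarged.
This is the usual invisibility argument \cite{XWAK}. Through any point
$x_{0}\notin\overline\Omega$ there passes a line that misses $\overline\Omega$;
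let $\alpha$ be its direction. Put $f_{N}=\varphi(x)\cos(N\alpha\cdot x)$, with
$\varphi$ a bump near $x_{0}$. For $y\in\Gamma$ the gradients of the phases
$\pm N\alpha\cdot x+\tau|y-x|^{2}$ are bounded below by a multiple of
$N+|\tau|$. So the data of $f_{N}$ decay faster than any power of $N$, while
$\|f_{N}\|$ has a positive limit.

Next, (\ref{E:main}) fails if both the opening and the support are
unrestricted. Let $\Omega$ be the upper half of the ball $|x|<2$, and let the
opening be the grating
\[
D_{N}=\{|y'|<2:\ \cos(2Nly_{1})>0\},\qquad l=\sqrt{1-10^{-4}} .
\]
Define a complex-valued $f$ through (\ref{E:G}) by $G=e^{-iN\sigma}G_{0}$, where
\[
G_{0}(x',\sigma)=\varphi(x',\sigma)+10\,\varphi(x'-le_{1},\sigma)
\]
and $\varphi$ is a narrow bump of unit norm at $(0,1)$. The two bumps sit at the
heights $x_{d}=1$ and $x_{d}=\frac1{100}$.

Extend $A_{D}$ sesquilinearly by (\ref{E:AD}). Then
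$A_{D}(f,f)=\langle\mathcal{M}G,x_{d}G\rangle$ in $L^{2}(dx'd\sigma)$, where
$\mathcal{M}$ multiplies the Fourier transform at the frequency $(\xi,-\tau)$ by
$1_{D}(\xi/2\tau)$. As $N\to\infty$, the multiplier acting on $G_{0}$ tends
almost everywhere to the square wave
$\frac12+\frac2\pi\cos l\xi_{1}-\frac{2}{3\pi}\cos3l\xi_{1}+\cdots$. This is a
combination of translations by multiples of $le_{1}$. Letting the bump shrink
afterwards, we find
\[
A_{D}(f,f)\to1+\frac{10.1}{\pi}>4.2,\qquad
\|f\|^{2}=2\iint x_{d}|G|^{2}dx'd\sigma\to4 .
\]
Since $\operatorname{Re}A_{D}(f,f)=\Phi(\operatorname{Re}f)+\Phi(\operatorname{Im}f)$,
the form (\ref{E:flux}) is negative on $\operatorname{Re}f$ or on
$\operatorname{Im}f$. Thus the threshold $33.97$ in Theorem~\ref{T:main}(b)
cannot be raised above $100$.

\section{Concluding remarks}

We have shown that universal backprojection from a bounded open surface is
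coercive, with constants that do not depend on the shape of the surface or on
the dimension, and that it can be inverted exactly. Several points deserve
mention.

\begin{itemize}
\item Formula (\ref{E:series}) is a series and not a closed-form expression.
Its stability constant is explicit. Its step size and rate also involve the
norm $\|A_{K}\|$, which depends on $\Gamma$ and $K$ and which we have only shown
to be finite.

\item The constant $1/20$ is not optimal, since we bounded $\mathcal{K}_{R}$ by
the modulus of an oscillating kernel. By Proposition~\ref{T:flux}, finding the
best constant is an extremal problem for quantum flux through a disc.

\item We do not know whether Theorem~\ref{T:main}(a) holds for all convex
openings when $d\geq3$. Formula (\ref{E:energy}) is valid for every opening, so
it would suffice to bound $\mathcal{K}_{1/w}$ above by a constant less than $3$.
\end{itemize}

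\end{document}
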